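\documentclass[11pt,twoside]{amsart}

\usepackage{amssymb}

\newcommand{\HH}{{\mathbb H}}
\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\arsinh}{arsinh}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title[Convex coverings in hyperbolic space]%
{Convex coverings and inscribed balls in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $r(A)$ be the inradius of a convex body $A$ in a real hyperbolic
space of finite or infinite dimension. We show that if $A$ is covered
by a sequence of convex bodies $A_i$, then
$\sum r(A_i)\ge \frac12 r(A)-\frac14\log 2$ and
$\sum r(A_i)\ge \frac25 r(A)$. The factor $\frac12$ is best possible
in every dimension greater than one. Thus Kadets' inequality for
Hilbert spaces, which is known to fail in hyperbolic geometry, loses
asymptotically exactly a factor of two there.
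\end{abstract}

\maketitle

\section{Introduction}

Bang's solution of the plank problem \cite{bang} shows that planks
covering a Euclidean ball have total width at least its diameter.
Kadets \cite{kadets} extended this to arbitrary convex pieces: if a
convex body $A$ in a Hilbert space is covered by a sequence of convex
bodies $A_i$, then their inradii satisfy
\begin{equation}\label{kad}
\sum_i r(A_i)\ge r(A).
\end{equation}

This statement makes sense in other geometries. Kadets asked about
Banach spaces, where the case of planks is Ball's theorem \cite{ball}.
Bezdek and Schneider \cite{bs} proved (\ref{kad}) for spherical caps
of radius at least $\pi/2$. In the hyperbolic plane (\ref{kad}) is
false: Akopyan and Karasev \cite[Section 7]{ak} covered a large disc by
two convex sets, each of inradius less than half the radius of the disc.
Their example leaves open how badly the inequality can fail. Applying
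Kadets' theorem in the Klein model gives only
$\sum r(A_i)\ge\tanh r(A)$, which is less than $1$ however large $A$
is. We know of no earlier lower bound that tends to infinity with
$r(A)$.

We determine the answer asymptotically. The least total inradius of a
convex covering of a hyperbolic ball of large radius $R$ lies between
$$
\frac R2-\frac{\log 2}{4}\qquad\text{and}\qquad
\frac R2+2\sqrt{R\log R}.
$$
Both bounds are independent of the dimension, which may be infinite.
We do not decide whether the term $\frac14\log2$ can be dropped. Nor
does our method settle the problems for Banach spaces and for small
spherical caps.

The proof starts from Bang's extremal choice of vectors, in the form
used by Kadets, where one normal is chosen for each body; see also
\cite{ambrus,balitskiy}. The idea of making such a choice in the linear
space that contains a curved one comes from the work of Jiang and
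Polyanskii on the sphere \cite{jp,polyanskii}. Here that space is
Minkowski space, where the normals of distant hyperplanes are huge and
the usual triangle inequality is of no use. We add two ingredients. A
body may contribute the zero vector instead of a normal, which lets us
avoid the concavity of the distance to the boundary, a property that
fails in hyperbolic space. And we bound the distance between two
extremal points by a differential inequality along the geodesic that
joins them.

\section{The main result}

Let $H$ be a real Hilbert space, of finite or infinite dimension, with
norm $|\cdot|$. We write elements of $\R\oplus H$ as $x=(x_0,x')$,
denote the Hilbert norm of this sum by $\|\cdot\|$, and put
$$
[x,y]=x_0y_0-\langle x',y'\rangle,\qquad
\Omega=\bigl\{x: x_0\ge\sqrt{1+|x'|^2}\,\bigr\}.
$$
The hyperbolic space $\HH$ is the boundary of $\Omega$, with the
distance given by $\cosh d(x,y)=[x,y]$. Its base point is $o=(1,0)$.
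For $x\in\Omega$ we have $[x,x]\ge1$, and we write
$\hat x=x/\sqrt{[x,x]}\in\HH$.

A vector $e$ with $[e,e]=-1$ is called a \emph{unit vector}. It defines
the hyperplane $\{x\in\HH:[x,e]=0\}$, and for $x\in\HH$ the number
$[x,e]$ is the hyperbolic sine of the signed distance from $x$ to this
hyperplane. A geodesic $\gamma$ parametrized by arc length satisfies
$\ddot\gamma=\gamma$, and $\dot\gamma$ is a unit vector with
$[\gamma,\dot\gamma]=0$. On the orthogonal complement of a point of
$\HH$ the form $[\cdot,\cdot]$ is negative definite. Decomposing a
vector $q$ along $\gamma(t)$ and this complement, we get
\begin{equation}\label{cone}
[\gamma(t),q]\ge\sqrt{1+[\dot\gamma(t),q]^2}\qquad (q\in\Omega).
\end{equation}

A \emph{convex body} is a closed convex subset of $\HH$ with non-empty
interior. Its \emph{inradius} $r(A)$ is the supremum of the radii of the
balls that it contains. Sequences of bodies may be finite or infinite.

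\begin{thm}\label{main}
Let a convex body $A\subset\HH$ be covered by a sequence of convex
bodies $A_i$, and let $T=\sum_i r(A_i)$. Then
\begin{equation}\label{maineq}
\cosh 4T\ge\cosh^2 r(A).
\end{equation}
Moreover,
$$
T\ge\frac{r(A)}2-\frac{\log2}{4}\qquad\text{and}\qquad
T\ge\frac25\,r(A).
$$
\end{thm}

The factor $\frac12$ cannot be increased, as the next theorem shows. It
is proved in Section \ref{example}.

\begin{thm}\label{sharp}
There is an absolute constant $R_0$ such that, if $\dim H\ge2$ and
$R\ge R_0$, then a ball of radius $R$ in $\HH$ can be covered by
finitely many convex bodies whose inradii add up to at most
$\frac12R+2\sqrt{R\log R}$.
\end{thm}

The proof of Theorem \ref{main} rests on five lemmas. Their purpose is
to produce two uncovered points that are at distance at most about $4T$
from each other and are seen from $o$ at an angle of at least about
$\pi/2$.

Throughout the lemmas, $B$ is the closed ball of radius $R$ centered at
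$o$, it is covered by the convex bodies $A_i$, and $T<\infty$. Fix
$\theta\in(0,\frac13)$ and put
$$
\rho_i=\frac{r(A_i)}{1-3\theta},\qquad S=\sum_i\rho_i,\qquad
c_i=2\sinh\rho_i .
$$
Let $E_i$ be the set of unit vectors $e$ such that
$|e_0|\le\sinh(R+S)$ and
\begin{equation}\label{outer}
[a,e]<0\quad\text{for all }a\in A_i .
\end{equation}
Define
$$
V_i=\{0\}\cup c_iE_i,\qquad
Z=\Bigl\{\sum_i v_i: v_i\in V_i\Bigr\}.
$$
There is a constant $M$ such that $\|v\|\le Mc_i$ for all $i$ and all
$v\in V_i$. Since $\sum c_i<\infty$, the series above converge and $Z$
is bounded.

\begin{lemma}\label{near}
For every $i$ and every $x\in B$ there is $e\in E_i$ with
$[x,e]>-(1-2\theta)\sinh\rho_i$.
\end{lemma}

\begin{proof}
Since $(1-2\theta)\rho_i>r(A_i)$, there is a point $y\notin A_i$ with
$d(x,y)<(1-2\theta)\rho_i$. The Hahn--Banach theorem, applied in the
Klein model, gives a hyperplane through $y$ that has $A_i$ strictly on
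one side. So there is a unit vector $e$ satisfying (\ref{outer}) and
$[y,e]=0$. As $d(o,y)\le R+S$, we have $e\in E_i$. Finally,
$$
|[x,e]|\le\sinh d(x,y)<\sinh\bigl((1-2\theta)\rho_i\bigr)
\le(1-2\theta)\sinh\rho_i . \qedhere
$$
\end{proof}

The next lemma is an analogue of the optimality condition for the
smallest ball enclosing a set, as used in Jung's theorem.

\begin{lemma}\label{center}
There is a vector $w$ with $w-Z\subset\Omega$ and the following
property. For every $\delta>0$ there are $x,y\in w-Z$ such that
$$
[x,x]<1+\delta,\qquad [y,y]<1+\delta,\qquad
\langle x',y'\rangle\le\delta .
$$
\end{lemma}

\begin{proof}
The function
$$
F(u)=\sup_{z\in Z}\Bigl(z_0+\sqrt{1+|u-z'|^2}\Bigr),\qquad u\in H,
$$
is convex and continuous, and tends to infinity with $|u|$. Let $u$ be
a point where it attains its minimum, and let $w=(F(u),u)$. The
quantity $h(q)=q_0-\sqrt{1+|q'|^2}$ is non-negative on $w-Z$ and has
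infimum $0$ there. In particular $w-Z\subset\Omega$. Since $w-Z$ is
bounded, there is a constant $C$ such that $[q,q]-1\le Ch(q)$ on this
set. Hence
$$
X=\{q\in w-Z:[q,q]<1+\delta\}
$$
is non-empty, and $h\ge\delta/C$ on the rest of $w-Z$.

Take $x\in X$ and suppose that $\langle x',q'\rangle>\delta$ for all
$q\in X$. For $\tau>0$,
$$
F(u-\tau x')-F(u)=\sup_{q\in w-Z}
\Bigl(\sqrt{1+|q'-\tau x'|^2}-q_0\Bigr).
$$
Let $\tau$ be small. For $q\notin X$ the expression under the supremum
is at most $\tau|x'|-\delta/C<0$. For $q\in X$ we have
$|q'-\tau x'|^2\le|q'|^2-\tau\delta$. Since $X$ is bounded, the
expression is again at most a negative number independent of $q$. This
contradicts the choice of $u$.
\end{proof}

From now on $w$ is fixed. A point $x\in w-Z$ will always come with a
representation $x=w-\sum v_i$, $v_i\in V_i$. We call $x$ \emph{stable}
if there is no index $i$ for which replacing $v_i$ by another element
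of $V_i$ lowers $[x,x]$ by more than $\theta c_i^2$. The next lemma
provides stable points without any compactness, in the manner of
Ekeland's variational principle, and shows that they are uncovered.

\begin{lemma}\label{stable}
{\rm(a)} There is a function $\eta(\delta)$, tending to $0$ with
$\delta$, such that for every $x\in w-Z$ with $[x,x]<1+\delta$ there is
a stable point $x^*$ with $[x^*,x^*]\le[x,x]$ and
$\|x^*-x\|\le\eta(\delta)$.

{\rm(b)} If $x=w-\sum v_i$ is stable, then $[x,v_i]\ge0$ for all $i$.

{\rm(c)} If $x$ is stable and $\sqrt{[x,x]}\le1+\theta$, then
$\hat x\notin B$.
\end{lemma}

\begin{proof}
(a) As long as the current point is not stable, take the least index
$i$ at which stability fails, and make a replacement that lowers the
form by more than $\theta c_i^2$. The form never drops below $1$.
Therefore every index is used only finitely many times, and only indices
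with $\theta c_i^2<\delta$ are used at all.

If the process stops, let $x^*$ be its last point. Otherwise each $v_i$
is eventually constant, and since $\sum c_i<\infty$, the points converge
to some $x^*=w-\sum v_i^*$. If stability of $x^*$ failed at an index
$j$, then by continuity it would fail at $j$ at all late steps. Each of
these steps would then use an index not exceeding $j$, which is
impossible. So $x^*$ is stable, and we may take
$$
\eta(\delta)=2M\sum_{i:\ \theta c_i^2<\delta}c_i .
$$

(b) Let $v_i\ne0$. Replacing $v_i$ by $0$ turns $x$ into $x+v_i$ and
lowers the form by $c_i^2-2[x,v_i]$. Hence
$2[x,v_i]\ge(1-\theta)c_i^2$.

(c) Suppose that $\hat x\in B$. Then $\hat x\in A_j$ for some $j$. By
(b) and (\ref{outer}) we must have $v_j=0$. Lemma \ref{near} gives
$e\in E_j$ with $[\hat x,e]>-(1-2\theta)c_j/2$. Replacing $v_j$ by
$c_je$ turns $x$ into $x-c_je$ and lowers the form by
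$$
c_j^2+2c_j[x,e]>c_j^2\bigl(1-(1+\theta)(1-2\theta)\bigr)>\theta c_j^2 .
$$
This contradicts stability.
\end{proof}

It remains to estimate the distance between two stable points. By a
\emph{corner} of a continuous piecewise smooth function we mean an
interior point where its derivative jumps. If the size of the jump is
$h$, we call $2\arsinh(h/2)$ the \emph{weight} of the corner.

\begin{lemma}\label{corners}
Let $\gamma:[0,d]\to\HH$ be a geodesic parametrized by arc length, and
let $v,\tilde v\in V_i$ satisfy $[\gamma(0),v]\ge0$ and
$[\gamma(d),\tilde v]\ge0$. Then the corners of
$$
\psi(t)=\max\bigl\{0,\ [\gamma(t),v],\ [\gamma(t),\tilde v]\bigr\}
$$
have total weight at most $4\rho_i$.
\end{lemma}

\begin{proof}
Put $\ell(t)=[\gamma(t),v]$ and $\tilde\ell(t)=[\gamma(t),\tilde v]$.
These functions and their difference are linear combinations of
$\cosh t$ and $\sinh t$. So each of the three either vanishes
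identically or has at most one zero. There are two cases.

Suppose first that $\ell(t_0)<0$ and $\tilde\ell(t_0)<0$ for some
$t_0$. As $\ell(0)\ge0$, the function $\ell$ is negative on $[t_0,d]$.
Similarly, $\tilde\ell$ is negative on $[0,t_0]$. Thus $\psi$ has at
most two corners, one at the zero of $\ell$ and one at the zero of
$\tilde\ell$. At the zero of $\ell$, both $v$ and $\dot\gamma$ are
orthogonal to $\gamma$, so the Cauchy--Schwarz inequality gives
$|\dot\ell|=|[\dot\gamma,v]|\le c_i$. The same holds for $\tilde\ell$.
Each corner therefore has weight at most $2\arsinh(c_i/2)=2\rho_i$.

Otherwise $\psi=\max\{\ell,\tilde\ell\}$, and there is at most one
corner. Let $m$ be the corresponding point of the geodesic, so that
$[m,v]=[m,\tilde v]\ge0$. The vector $v-\tilde v$ is orthogonal to $m$,
and hence the jump $h$ satisfies
$$
h^2\le-[v-\tilde v,v-\tilde v].
$$
If $v$ or $\tilde v$ is zero, then $h\le c_i$. If both are non-zero,
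the function $[\,\cdot\,,v+\tilde v]$ is non-negative at $m$ and
negative on $A_i$, so it vanishes at some point of $\HH$. It follows
that $[v+\tilde v,v+\tilde v]\le0$, and by the parallelogram law
$$
h^2\le 4c_i^2+[v+\tilde v,v+\tilde v]\le4c_i^2 .
$$
In either event $h/2\le2\sinh\rho_i\le\sinh2\rho_i$, and the weight is
at most $4\rho_i$.
\end{proof}

\begin{lemma}\label{diam}
If $x$ and $y$ are stable and $[x,x],[y,y]\le1+\delta$, then
$$
d(\hat x,\hat y)\le4S+2\arsinh\sqrt\delta .
$$
\end{lemma}

\begin{proof}
Write $x=w-\sum v_i$ and $y=w-\sum\tilde v_i$. We may assume that
$d=d(\hat x,\hat y)>0$. Let $\gamma:[0,d]\to\HH$ be the geodesic from
$\hat x$ to $\hat y$. By Lemma \ref{stable}(b), Lemma \ref{corners}
applies to each of the functions
$$
\psi_i(t)=\max\bigl\{0,\ [\gamma(t),v_i],\ [\gamma(t),\tilde v_i]\bigr\}.
$$
Fix $N$ and consider
$$
g(t)=\Bigl[\gamma(t),\,w-\sum_{i>N}v_i\Bigr]-\sum_{i\le N}\psi_i(t).
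$$
The segment $[0,d]$ splits into finitely many intervals, on each of
which $g(t)=[\gamma(t),q]$ for a fixed $q\in w-Z\subset\Omega$. By
(\ref{cone}), on these intervals
\begin{equation}\label{ode}
\ddot g=g\ge\sqrt{1+\dot g^2}.
\end{equation}
So the function $\Lambda=\arsinh\dot g$ satisfies there
$$
\dot\Lambda=\frac{\ddot g}{\sqrt{1+\dot g^2}}\ge1 .
$$

At a corner of $\psi_i$ with jump $h$, the derivative $\dot g$ drops by
$h$. For every real $p$,
$$
\arsinh p-\arsinh(p-h)=\int_{p-h}^{p}\frac{ds}{\sqrt{1+s^2}}
\le2\arsinh\frac h2 ,
$$
because the integrand is even and decreases in $|s|$. Hence $\Lambda$
drops by at most the weight of the corner. If corners of several
$\psi_i$ coincide, we apply this estimate to them one after another.
Lemma \ref{corners} now gives
\begin{equation}\label{growth}
\Lambda(d)-\Lambda(0)\ge d-4S .
\end{equation}

At the endpoints we have $\psi_i(0)\ge[\hat x,v_i]$ and
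$\psi_i(d)\ge[\hat y,\tilde v_i]$, so that
$$
g(0)\le[\hat x,x]\le\sqrt{1+\delta},\qquad
g(d)\le\sqrt{1+\delta}+\Bigl[\hat y,\sum_{i>N}(\tilde v_i-v_i)\Bigr].
$$
The last term tends to $0$ as $N\to\infty$. By (\ref{ode}),
$|\dot g(0)|\le\sqrt\delta$ and $|\dot g(d)|\le\sqrt\delta+o(1)$.
Substituting this in (\ref{growth}) and letting $N\to\infty$ finishes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $T<\infty$. It is enough to prove the three
inequalities with $r(A)$ replaced by the radius $R$ of an arbitrary
ball contained in $A$. After an isometry this is the ball $B$ of the
lemmas.

Let $\delta>0$ be so small that $\sqrt{1+\delta}\le1+\theta$. Take $x$
and $y$ from Lemma \ref{center}, and the corresponding stable points
$x^*$ and $y^*$ from Lemma \ref{stable}(a). Since $w-Z$ is bounded,
$\langle (x^*)',(y^*)'\rangle\le o(1)$ as $\delta\to0$. By Lemma
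\ref{stable}(c), the points $\widehat{x^*}$ and $\widehat{y^*}$ lie
outside $B$, so $x_0^*\ge\cosh R$ and $y_0^*\ge\cosh R$. Therefore
$$
\cosh d\bigl(\widehat{x^*},\widehat{y^*}\bigr)
=\frac{x_0^*y_0^*-\langle (x^*)',(y^*)'\rangle}
{\sqrt{[x^*,x^*]\,[y^*,y^*]}}
\ge\cosh^2R-o(1).
$$
Comparing this with Lemma \ref{diam} and letting $\delta\to0$, we get
$\cosh4S\ge\cosh^2R$. As $S=T/(1-3\theta)$ and $\theta$ is arbitrarily
small, (\ref{maineq}) follows.

Next,
$$
\frac{e^{2R}}4+\frac12\le\cosh^2R\le\cosh4T\le\frac{e^{4T}}2+\frac12 ,
$$
which gives $T\ge\frac12R-\frac14\log2$. For $R\ge2$ this is more than
$\frac25R$.

For $R\le2$ we use the Klein model. There $B$ is a Euclidean ball of
radius $\tanh R$ and the sets $A_i$ are convex. Hyperbolic distances are
not smaller than Euclidean ones, so the Euclidean inradius of the
closure of $A_i$ is at most $r(A_i)$. By Kadets' theorem (\ref{kad}) and
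the concavity of $\tanh$,
$$
T\ge\tanh R\ge\frac{\tanh2}{2}\,R>\frac25R . \qedhere
$$
\end{proof}

\section{Sharpness of the main result}\label{example}

The two sets in the example of Akopyan and Karasev are obtained from a
disc by cutting off alternate caps. We use $N$ sets and cut off caps at
many different distances from the center.

\begin{lemma}\label{constr}
Let $\dim H\ge2$, let $N\ge2$ be an integer, and suppose that
$\cosh\frac{R}{2N-1}\ge N$. Then the ball $B$ of radius $R$ is covered
by convex bodies $A_1,\dots,A_N$ with
$$
\sum_{i=1}^N r(A_i)\le\frac R2+\frac{R}{4N-2}+2N\log(11N).
$$
\end{lemma}

\begin{proof}
For $t\ge0$ and $\xi$ in the unit sphere of $H$ write
$p(t,\xi)=(\cosh t,\,\xi\sinh t)$. For $t>0$ consider the open
half-space
$$
D(t,\xi)=\{x\in\HH:\langle x',\xi\rangle>x_0\tanh t\}.
$$
Its boundary contains $p(t,\xi)$. Each of its points has the form
$p(\tau,\zeta)$, where $\tau>t$ and the angle between $\zeta$ and $\xi$
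is less than $\alpha(t)=\arcsin(1/\cosh t)$. In particular $D(t,\xi)$
and $D(t,\tilde\xi)$ are disjoint if the angle between $\xi$ and
$\tilde\xi$ is at least $2\alpha(t)$.

Put $L=2R/(2N-1)$ and $t_m=(m-\frac12)L$ for $m=1,\dots,N$, so that
$t_N=R$. Write $\alpha_m=\alpha(t_m)$. Then
$$
\alpha_m\le\frac{\pi}{2\cosh t_m}\le\frac{\pi}{2N}.
$$
For each $m$ choose a maximal subset $G_m$ of the unit sphere of $H$
whose pairwise angles are at least $4N\alpha_m$. For each
$\zeta\in G_m$ take a half of a great circle starting at $\zeta$, and
let $\xi_{m,i}(\zeta)$, $i=1,\dots,N$, be its point at angle
$2(i-1)\alpha_m$ from $\zeta$. For fixed $m$, all these directions have
pairwise angles at least $2\alpha_m$. So the half-spaces
$D(t_m,\xi_{m,i}(\zeta))$ of one level $m$ are pairwise disjoint. Define
$$
A_i=B\setminus\bigcup_{m=1}^N\ \bigcup_{\zeta\in G_m}
D\bigl(t_m,\xi_{m,i}(\zeta)\bigr).
$$
This set is closed and convex, and it contains the ball of radius $t_1$
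centered at $o$.

A point of $B$ lies in no half-space of level $N$, and in at most one
half-space of each of the other levels. It is therefore missing from at
most $N-1$ of the sets $A_i$. Thus these sets cover $B$.

To estimate $r(A_i)$, take any $x=p(\tau,\xi)\in B$ and choose $m$ with
$|\tau-t_m|\le L/2$. By the maximality of $G_m$, there is
$\tilde\xi=\xi_{m,i}(\zeta)$ at an angle $\varphi\le6N\alpha_m$ from
$\xi$. The distance $s$ between $p(t_m,\xi)$ and $p(t_m,\tilde\xi)$
satisfies
$$
\sinh\frac s2=\sinh t_m\,\sin\frac\varphi2
\le3N\alpha_m\cosh t_m<5N ,
$$
so $s\le2\log(11N)$. The point $p(t_m,\tilde\xi)$ lies in the closure of
the complement of $A_i$, and its distance from $x$ is at most $L/2+s$.
Hence $r(A_i)\le L/2+2\log(11N)$. It remains to sum over $i$ and to use
$NL/2=R/2+L/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Take $N=\bigl\lceil\sqrt{R/\log R}\,\bigr\rceil$. For large $R$ the
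hypothesis of Lemma \ref{constr} holds, and
$$
\frac{R}{4N-2}+2N\log(11N)=\Bigl(\frac54+o(1)\Bigr)\sqrt{R\log R}.
$$
None of these estimates depends on the dimension.
\end{proof}

\end{document}
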